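\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\emph{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ord}{ord}

\title{On the Termination of the Minimal Stabilisation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkett proved that repeatedly blowing up the destabilising orbits of a rational surface map leads to a minimal algebraically stable model, provided that some stabilising blowup is already known to exist. We replace this proviso by a necessary and sufficient condition which can be tested on an infinite blowup. We deduce that the process terminates for the square of every dominant polynomial map of $\C^2$, and for the map itself outside one explicit family. Finally, we determine which polynomial maps satisfy Guedj's conjecture on smooth stable compactifications. The conjecture is false in general: $(x+y^4+1,\,x)$ is not algebraically stable on any smooth projective surface.
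\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\dashto X$ be a dominant rational self-map of a smooth projective surface, defined over an algebraically closed field. It is \emph{algebraically stable} if $(f^n)^*=(f^*)^n$ on $\operatorname{Pic}(X)$ for all $n$. This fails exactly when some curve is contracted to a point whose orbit reaches an indeterminate point \cite[1.14]{DF}. The \emph{Minimal Stabilisation Algorithm} of Birkett \cite{Bir1} blows up a minimal orbit of this kind, lifts $f$, and starts again. His main theorem states that \emph{if} $f$ becomes stable after some birational morphism $Y\to X$ from a smooth surface, then every run of the algorithm terminates in the same surface, the \emph{minimal stabilisation}, and $Y$ dominates it.

To use that theorem one must first stabilise $f$ by other means. This has been done for birational maps by Diller and Favre \cite{DF}, for many monomial maps by Favre \cite{Fav} and Jonsson and Wulcan \cite{JW}, and for skew products on ruled surfaces with no superattracting cycle in the base by Birkett \cite{Bir2}. Elsewhere, valuative methods have typically produced a singular surface, or stability only from some large iterate onwards \cite{FJ11,DeF,GR}. The difficulty is that realising the image of a contracted curve on a \emph{smooth} surface creates auxiliary curves, which may be destabilising in their turn.

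Our main theorem removes the need to find a stable surface in advance. We allow infinitely many blowups, and ask only that the new curves be uniformly attracted to a place where they do no harm.

A \emph{model} is a smooth projective surface $Y$ with a birational morphism to $X$; we write $f$ also for the lifted map. We regard the set $S(Y)$ of irreducible curves of $Y$ as a subset of the set of all prime divisors over $X$, on which $f$ acts. To \emph{extract} a prime divisor $v$ is to blow up its centre repeatedly until $v$ appears as a curve. The curves created when $v$ is extracted from $X$ are its \emph{ancestors}.

\begin{defn}\label{defn:main}
A \emph{tower} is a set $\cA\supseteq S(X)$ of prime divisors which contains the ancestors of its members. A model $Y$ \emph{lies in} $\cA$ if $S(Y)\subseteq\cA$.

A closed point $p\in Y$ is \emph{safe} if $f:Y\dashto Y$ is defined at each of $p,f(p),f(f(p)),\dots$. We write $R(Y)$ for the set of prime divisors centred at safe points of $Y$.

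Let $\Gamma\subset Y$ be a smooth curve, possibly reducible or empty, whose components are permuted by $f$. For $z\in\Gamma$, let $m(z)$ be the local degree of $f|_\Gamma$ at $z$, and $e(z)$ the ramification index of $f$ along the component through $z$. A cycle of $f|_\Gamma$ is \emph{attracting} if $\prod m(z)<\prod e(z)$, the products being over the cycle. We call $\Gamma$ attracting if all its cycles are.
\end{defn}

\begin{thm}\label{thm:main}
The Minimal Stabilisation Algorithm terminates on $(f,X)$ if and only if there are a tower $\cA$, a model $Y$ in $\cA$, and an attracting curve $\Gamma\subset Y$ such that
\begin{enumerate}[label=\emph{(\alph*)}]
\item $f(\cA)\subseteq\cA\cup R(Y)$;
\item for every model $Z\to Y$ there is an $N$ such that, for all $n\ge N$ and $v\in\cA\sm S(Y)$, either $f^n(v)\in R(Y)$ or the centre of $f^n(v)$ on $Z$ is contained in the proper transform of $\Gamma$.
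\end{enumerate}
In that case $f$ is algebraically stable on a model which lies in $\cA$ and dominates $Y$. In particular the minimal stabilisation lies in $\cA$.
\end{thm}

The hypothesis of Birkett's theorem is the special case $\cA=S(Y)$, $\Gamma=\emptyset$, where (a) says that $Y$ is stable and (b) is vacuous. The gain is that infinite invariant towers occur naturally, and (b) can be read off from the dynamics on valuations.

We apply this to dominant polynomial maps $F$ of $\C^2$. Guedj conjectured that every such map is algebraically stable on some smooth compactification of $\C^2$ \cite[Remark 3.1]{Gue}. Favre and Jonsson \cite{FJ11} found a compactification with quotient singularities and an $N$ such that $(F^{N+n})^*$ is the composite of $(F^N)^*$ and $(F^*)^n$ for all $n$. This \emph{eventual} stability gives the conjecture for an iterate depending on $F$. They suspected that the conjecture itself is false. Accordingly, for polynomial maps \cite{Bir1} obtains only a minimal eventual stabilisation of $F^2$; see also the account in \cite{Bir2}. Write $\lambda_1$ for the first dynamical degree and $\lambda_2\le\lambda_1^2$ for the topological degree.

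\begin{defn}
$F$ is an \emph{exchange} if there are positive integers $m,n$ with $mn\ge2$ such that, after conjugation by a polynomial automorphism, the two components of $F$ have leading forms $cy^m$ and $c'x^n$ respectively, for the weights $\deg x=\sqrt m$ and $\deg y=\sqrt n$.
\end{defn}

An exchange has $\lambda_2=\lambda_1^2=mn$.

\begin{thm}\label{thm:poly}
Let $F$ be a dominant polynomial map of $\C^2$. The Minimal Stabilisation Algorithm always terminates on $(F^2,\PP^2)$. It terminates on $(F,\PP^2)$ if $F$ is not an exchange, and in particular if $\lambda_2<\lambda_1^2$.
\end{thm}

\begin{cor}
Guedj's conjecture holds for $F^2$, and it holds for $F$ if $F$ is not an exchange. Every dominant polynomial map of $\C^2$ is algebraically stable on a compactification with at worst quotient singularities.
\end{cor}

\begin{proof}
The points of $\C^2$ are safe, so the algorithm never blows them up. An exchange extends to an endomorphism of a compactification with quotient singularities by \cite[Theorem C]{FJ11}.
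\end{proof}

For an exchange the question is arithmetic. In suitable coordinates, described in Section~\ref{sec:exchange}, the eigenvaluations of $F^2$ are the weighted degrees whose slope $t=\deg x/\deg y$ lies in an interval $[a,b]\subseteq[0,\infty]$, and $F$ acts on them by $t\mapsto m/(nt)$. A \emph{Farey chain} is a finite increasing sequence of reduced fractions in which consecutive terms $p/q<p'/q'$ satisfy $p'q-pq'=1$; we allow $0=0/1$ and $\infty=1/0$.

\begin{thm}\label{thm:farey}
An exchange is algebraically stable on some smooth projective compactification of $\C^2$ if and only if some Farey chain from $a$ to $b$ is invariant under $t\mapsto m/(nt)$.
\end{thm}

This condition can fail. In the next example, no birational change of coordinates helps.

\begin{thm}\label{thm:counter}
Let $F(x,y)=(x+y^4+1,\,x)$. Then $F$ extends to an endomorphism of the quadric cone, and $F^2$ to an endomorphism of $\PP^2$. However, no odd iterate of $F$ is birationally conjugate to an algebraically stable map of a smooth projective surface.
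\end{thm}

Thus Guedj's conjecture is false, and neither the square nor the singularities can be removed from the statements above. Eventual stability makes all large iterates stable, so the square is also needed in the smooth statements of \cite{FJ11} and \cite{Bir1}.

Section~\ref{sec:back} collects elementary facts about towers, and Section~\ref{sec:term} proves Theorem~\ref{thm:main}. Sections~\ref{sec:poly} and~\ref{sec:exchange} prove Theorems~\ref{thm:poly} and~\ref{thm:farey}. Section~\ref{sec:ex} proves Theorem~\ref{thm:counter} and answers a question from \cite{Bir1}.

Several ingredients have precedents. The applications rest on the description of the dynamics at infinity in \cite{FJ07,FJ11} and on the spectral theorem of \cite{BFJ}. Safe points play the part of the invariant cones of \cite{Fav,JW} and the $F$-domains of \cite{DeF}. Blowing up along an invariant curve, as in Lemma~\ref{lem:cycle}, is a device used in \cite{FJ11,GR}. An induction along orbits similar in spirit to Lemma~\ref{lem:descent} is applied to non-periodic fibres in \cite{Bir2}. Lattice obstructions to smooth \emph{toric} stabilisation of monomial maps appear in \cite{Fav,JW}.

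\section{Background}\label{sec:back}

A prime divisor over $X$ is the same as a divisorial valuation of the function field, up to scaling. The map $f$ acts by $f_*v=v\circ f^*$, and $f(v)$ denotes the resulting prime divisor. If $f(E)=E'$ then $f_*\ord_E=e\ord_{E'}$, where $e$ is the ramification index, and $e\deg(f|_E)\le\lambda_2$. We write $c_Y(v)$ for the centre of $v$ on $Y$. It is a closed point exactly when $v\notin S(Y)$.

\begin{lem}\label{lem:defined}
Let $\phi:Y\dashto Z$ be a dominant map of normal projective surfaces and $p\in Y$ a closed point. Then $\phi$ is defined at $p$ if and only if no prime divisor centred at $p$ is sent into $S(Z)$. In that case $c_Z(\phi(v))=\phi(p)$ for all $v$ centred at $p$.
\end{lem}

\begin{proof}
If $\phi$ is defined at $p$ then $\mathcal O_p$ dominates $\mathcal O_{\phi(p)}$, which gives the last assertion. If not, then by Zariski's Main Theorem the normalised graph contains a curve over $p$ which maps onto a curve of $Z$.
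\end{proof}

In particular $f(R(Y))\subseteq R(Y)$, and the geometric criterion for stability reads
\begin{equation}\label{eq:AS}
f\text{ is algebraically stable on }Y\iff f(S(Y))\subseteq S(Y)\cup R(Y).
\end{equation}
Call a morphism of models $Z\to Y$ \emph{harmless} if it is an isomorphism over every safe point of $Y$. Those points then remain safe, so $R(Y)\subseteq R(Z)$. A composition of harmless morphisms is harmless.

Since birational morphisms factor into point blowups, $S(Z)$ is a tower for every model $Z$. Extracting $v$ from $Z$ creates exactly the ancestors of $v$ which are not in $S(Z)$, and all of these are centred at $c_Z(v)$. So if $Z$ lies in a tower $\cA$, the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item Blowing up the centre of any $v\in\cA\sm S(Z)$ gives a model in $\cA$.
\item Let $\cB\subseteq\cA$, and suppose that for $v\in\cA\sm S(Z)$ membership of $\cB$ depends only on $c_Z(v)$. Then $S(Z)\cup\cB$ is a tower.
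\end{enumerate}

One cannot usually resolve the indeterminacy of $f$ inside a tower, but one can resolve the part which the tower sees.

\begin{lem}\label{lem:partial}
Let $Y$ lie in a tower $\cA$ and let $N\ge1$. There is a harmless $Z\to Y$, with $Z$ in $\cA$, such that for $v\in\cA\sm S(Z)$ and $0\le j\le N$ the map $f^j:Z\dashto Y$ is defined at $c_Z(v)$. Hence $c_Y(f^j(v))$ is a closed point which depends only on $c_Z(v)$.
\end{lem}

\begin{proof}
As long as some $v\in\cA$ is centred at an indeterminate point of the map $(f,\dots,f^N)$ to $Y^N$, blow up that point. By (T1) we remain in $\cA$. Any sequence of blowups of indeterminate points of a fixed map is finite, and none of them lies over a safe point.
\end{proof}

\section{Termination}\label{sec:term}

The key idea is to make the time needed to reach a target set depend only on the centre on one fixed model. The auxiliary curves created in extracting $v$ are then exactly as far from the target as $v$ is.

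\begin{lem}\label{lem:descent}
Let $Z$ lie in a tower $\cA$, and let $\cB$ be a set of prime divisors with $f(\cA)\subseteq\cA\cup\cB$. Put $\tau(v)=\inf\{n\ge0:f^n(v)\in\cB\}$. Suppose that on $\cA\sm S(Z)$ the function $\tau$ is bounded and depends only on $c_Z(v)$. Then there is a model $Z'\to Z$ in $\cA$ such that
\[f(S(Z'))\subseteq S(Z')\cup\cB\]
and no exceptional curve of $Z'\to Z$ belongs to $\cB$.
\end{lem}

\begin{proof}
Put $Z_0=Z$. Given $Z_i$ in $\cA$, let $M_i=f(S(Z_i))\sm(S(Z_i)\cup\cB)$. This is a subset of $\cA$, and it is finite because $f$ contracts finitely many curves of $Z_i$. Extract its members to get $Z_{i+1}$, which lies in $\cA$.

Each new curve $C\in S(Z_{i+1})\sm S(Z_i)$ has the same centre on $Z$ as some $v\in M_i$. So $\tau(C)=\tau(v)\ge1$, and in particular $C\notin\cB$. Every member of $M_{i+1}$ is the image of a new curve $C$, and $\tau(f(C))=\tau(C)-1$. Hence the maximum of $\tau$ on $M_i$ decreases strictly with $i$, and eventually $M_i=\emptyset$. Take $Z'=Z_i$.
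\end{proof}

This already gives the case $\Gamma=\emptyset$ of the main theorem.

\begin{prop}\label{prop:empty}
Let $Y$ lie in a tower $\cA$. Suppose that $f(\cA)\subseteq\cA\cup R(Y)$ and that $f^N(\cA\sm S(Y))\subseteq R(Y)$ for some $N\ge1$. Then $f$ is algebraically stable on a model in $\cA$ which dominates $Y$.
\end{prop}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:partial}. Then Lemma~\ref{lem:descent} applies with $\cB=R(Y)$. The resulting $Z'\to Y$ is harmless, because an exceptional curve over a safe point would belong to $\cB$. So $R(Y)\subseteq R(Z')$, and $Z'$ satisfies \eqref{eq:AS}.
\end{proof}

\begin{lem}\label{lem:cycle}
Let $z_i$, $i\in\mathbb Z/l$, be distinct closed points of a model $Y$, with $z_i$ on a smooth irreducible curve $E_i$. Suppose that $f(E_i)=E_{i+1}$ with ramification index $e_i$, that $f|_{E_i}$ sends $z_i$ to $z_{i+1}$ with local degree $m_i$, and that $\prod m_i<\prod e_i$. Then after blowing up the point $z_i$ of (the proper transform of) $E_i$ a suitable number of times, for each $i$, these points are safe.
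\end{lem}

\begin{proof}
Choose local parameters $(s_i,w_i)$ at $z_i$ with $E_i=\{s_i=0\}$. After $j$ blowups, the point $z_i^{(j)}$ of $E_i$ has parameters $(s_i/w_i^j,\,w_i)$. A nonzero element of $\mathcal O_{z_i}$ can be written $s_i^k(w_i^cu+s_ih)$ with $u$ a unit, and for $j>c$ this is a unit times $s_i^kw_i^c$ at $z_i^{(j)}$. Thus for all large $j$ the map to $Y$ induced by $f$ is defined at $z_i^{(j)}$, with value $z_{i+1}$, and there
\[f^*s_{i+1}=\text{unit}\cdot s_i^{e_i}w_i^{c_i},\qquad f^*w_{i+1}=\text{unit}\cdot w_i^{m_i},\]
where $c_i\in\mathbb Z$ does not depend on $j$. Therefore
\[f^*(s_{i+1}/w_{i+1}^{j'})=\text{unit}\cdot(s_i/w_i^j)^{e_i}\,w_i^{\,e_ij+c_i-m_ij'}.\]
If the last exponent is non-negative, then $f$ lifts to a map which is defined at $z_i^{(j)}$ and sends it to $z_{i+1}^{(j')}$. By hypothesis there are reals $\rho_i>0$ with $e_i\rho_i>m_i\rho_{i+1}$ for all $i$. Blow up $\lceil M\rho_i\rceil$ times at $z_i$, with $M$ large.
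\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the algorithm terminates in $Y$, take $\cA=S(Y)$ and $\Gamma=\emptyset$. Conversely, assume (a) and (b). By Birkett's theorem it is enough to find a stable model in $\cA$ dominating $Y$. We shall cut $\cA$ down to a tower to which Proposition~\ref{prop:empty} applies. Identify $\Gamma$ with its proper transforms, and put $g=f|_\Gamma$.

\emph{Step 1: a trapping set.} Let $Y_1\to Y$ be given by Lemma~\ref{lem:partial} with $N=1$. For $v\in\cA$ and a closed point $z\in\Gamma$ we then have
\begin{equation}\label{eq:follow}
c_{Y_1}(v)=z\implies c_Y(f(v))=g(z).
\end{equation}
Call $v$ \emph{good} if $v\in R(Y)$, or if $v\in\cA$ and $c_{Y_1}(v)$ is a closed point of $\Gamma$. Let $\cB\supseteq R(Y)$ be the set of $v$ such that $f^n(v)$ is good for all $n\ge0$. Let $N\ge1$ be given by (b) for the model $Y_1$.

Suppose that $v\in\cA\sm S(Y)$, that $n\ge N$, and that $f^n(v)$ is good. Then $f^{n+1}(v)\notin S(Y)$, by \eqref{eq:follow} and the invariance of $R(Y)$. In particular $f^{n+1}(v)$ is not a component of $\Gamma$, so it is good by (a) and (b). Thus $f^N(v)\in\cB$ as soon as $f^N(v)$ is good.

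Apply Lemma~\ref{lem:partial} to $Y_1$ and $N$ to get $Z\to Y_1$. For $v\in\cA\sm S(Z)$ and $j\le N$, whether $f^j(v)$ is good depends only on $c_Z(v)$, and $f^N(v)$ is good by (a) and (b). The first entry time of $v$ into $\cB$ is therefore the least $j$ for which $f^j(v),\dots,f^N(v)$ are all good. It is at most $N$ and depends only on $c_Z(v)$. Lemma~\ref{lem:descent} now gives a model $Z'$ in $\cA$, harmless over $Y$, with $f(S(Z'))\subseteq S(Z')\cup\cB$.

\emph{Step 2: a smaller tower.} Let $v_1,\dots,v_r$ be the members of $f(S(Z'))$ outside $S(Z')\cup R(Y)$. They lie in $\cA\cap\cB$, and their centres $z_1,\dots,z_r$ on $Y_1$ are closed points of $\Gamma$. Let $\Delta$ consist of those points in the forward $g$-orbits of the $z_i$ which are not safe on $Y$. Put
\[\cA'=S(Z')\cup\{v\in\cA\cap\cB: c_{Y_1}(v)\in\Delta\}.\]
This is a tower by (T2). If $v\in\cA\cap\cB$ and $c_{Y_1}(v)=z\in\Delta$, then induction with \eqref{eq:follow} gives
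\begin{equation}\label{eq:follown}
c_Y(f^n(v))=g^n(z)\qquad(n\ge0).
\end{equation}
As long as this point is not safe on $Y$, the divisor $f^n(v)$ lies in $\cA\cap\cB$ and has centre $g^n(z)\in\Delta$ on $Y_1$. Hence $f(\cA')\subseteq\cA'\cup R(Y)$.

\emph{Step 3: the cycles.} The set $\Delta$ contains finitely many cycles of $g$. Make them safe by Lemma~\ref{lem:cycle}, obtaining $Y'\to Z'$. This model is still harmless over $Y$. It also lies in $\cA'$. Indeed, a point $z$ of such a cycle equals $g^n(z_i)$ for some $i$ and arbitrarily large $n$. By \eqref{eq:follown} and (b) for $Y'$, for large such $n$ the divisor $f^n(v_i)\in\cA'$ is centred at the point $z$ of $\Gamma\subset Y'$. So all the curves just created over $z$ are among its ancestors.

The $g$-orbit of each $z_i$ eventually consists of safe points of $Y'$. For it either meets a safe point of $Y$, or falls into one of the cycles above, or is infinite and so eventually avoids the finite indeterminacy set of $f$ on $Y'$. Hence for all large $n$, every point of $g^n(\Delta)\subseteq\Gamma$ is safe on $Y'$. By \eqref{eq:follown} and (b) for $Y'$, it follows that $f^n(\cA'\sm S(Y'))\subseteq R(Y')$ for large $n$. Apply Proposition~\ref{prop:empty} to $\cA'$ and $Y'$.
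\end{proof}

\section{Polynomial Maps}\label{sec:poly}

From now on the field is $\C$ and $F$ is a dominant polynomial map of $\C^2$.

\subsection{The Tight Tower}
We recall what we need from \cite[\S\S1--2]{FJ11} and \cite[Appendix A]{FJ07}. Let $\cV_0$ be the space of valuations $v:\C[x,y]\to(-\infty,\infty]$ with $\min(v(x),v(y))=-1$, under pointwise convergence. It is a compact tree rooted at $-\deg$, with infimum operation $\wedge$. We identify prime divisors at infinity with the divisorial points of $\cV_0$.

If $Y$ is a blowup of $\PP^2$ at infinity, the dual graph of $Y\sm\C^2$ embeds in $\cV_0$. The components of the complement of its vertices in $\cV_0$ are the open sets $U(p)$ of valuations centred at the closed points $p\in Y\sm\C^2$. The valuations whose centre lies in a given curve at infinity also form an open set.

The tree carries a strictly decreasing function $\alpha\le1$, the \emph{skewness}, and an increasing function $A$, the \emph{thinness}, given before normalisation by $A(\ord_E)=1+\ord_E(dx\wedge dy)$. For a nonconstant polynomial $\varphi$,
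\begin{equation}\label{eq:green}
-v(\varphi)=\sum_i k_i\,\alpha(v\wedge w_i),\qquad k_i>0,\quad\sum_i k_i=\deg\varphi,
\end{equation}
where the $w_i\in\cV_0$ correspond to the branches of $\{\varphi=0\}$ at infinity.

Let $\cV_1=\{\alpha\ge0,\ A\le0\}$, a compact subtree. A point of $\cV_1$ with $\alpha=0$ is maximal in $\cV_1$, and is divisorial or infinitely singular. For $v\in\cV_1$ one has $F_*v=d(F,v)F(v)$ with $F(v)\in\cV_1$, where $d(F,\cdot)$ is continuous and $0<d(F,v)\le\deg F$ \cite[Proposition 2.2]{FJ11}. An \emph{eigenvaluation} is a $v\in\cV_1$ with $F_*v=\lambda_1v$.

Let $\cA_1$ consist of the curves of $\C^2$ and the divisorial points of $\cV_1$. By \cite[Corollary 1.5]{FJ11}, $\cA_1$ is a tower over $\PP^2$. The models in it are called \emph{tight}. The points of $\C^2$ are safe on a tight model, so condition (a) holds for any tower in $\cA_1$ whose part at infinity is $F$-invariant.

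Up to normalisation, $\cV_1$ is preserved by polynomial automorphisms. After a change of affine coordinates we can therefore extract the old line at infinity and get a tight model, which dominates the old $\PP^2$ by Lemma~\ref{lem:defined}. So in proving Theorem~\ref{thm:poly} we may change coordinates, provided that we then find a stable model above \emph{every} tight model.

\subsection{The Case $\lambda_2<\lambda_1^2$}
Each $v\in\cV_1$ defines a nef class $\zeta_v$ in the Hilbert space of $L^2$ classes of \cite{BFJ} and \cite[Appendix A]{FJ11}. One has $\zeta_v\cdot\zeta_w=\alpha(v\wedge w)$, and $\zeta_v\cdot\Theta=v(\Theta)$ for a divisor $\Theta$ at infinity, and $F_*\zeta_v=d(F,v)\zeta_{F(v)}$. The map $v\mapsto\zeta_v$ is a homeomorphism of $\cV_1$ onto a bounded set with the weak topology.

When $\lambda_2<\lambda_1^2$, the same references give a unique eigenvaluation $v_*$ and a nef class $\theta^*$ with $F^*\theta^*=\lambda_1\theta^*$ and $\zeta_{v_*}\cdot\theta^*=1$, such that
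\begin{equation}\label{eq:spectral}
\lambda_1^{-n}F^n_*\beta=(\beta\cdot\theta^*)\,\zeta_{v_*}+O\big((\lambda_2/\lambda_1^2)^{n/2}\big)
\end{equation}
for every class $\beta$. By Banach--Steinhaus the error is uniform on bounded sets.

The function $h(v)=\zeta_v\cdot\theta^*$ is continuous and non-negative on $\cV_1$. By the Hodge index theorem it has at most one zero $v_-$. If this exists, then $\zeta_{v_-}$ is proportional to $\theta^*$, $\alpha(v_-)=0$, and $F_*v_-=(\lambda_2/\lambda_1)v_-$; see the proof of \cite[Theorem 2.4]{FJ11}.

\begin{lem}\label{lem:uniform}
Every tight model $Y$ lies in a tower $\cA\subseteq\cA_1$ such that $\cA\cap\cV_1$ is $F$-invariant and $F^n\to v_*$ uniformly on $\cA\cap\cV_1\sm\{v_-\}$.
\end{lem}

\begin{proof}
By \eqref{eq:spectral}, $F^n\to v_*$ uniformly on $\{h\ge\varepsilon\}$ for each $\varepsilon>0$. If $h$ has no zero, take $\cA=\cA_1$.

Otherwise, note that $h(F(v))=\lambda_1h(v)/d(F,v)$ and $d(F,v_-)<\lambda_1$. By compactness there is an $\eta>0$ such that $d(F,v)\le\lambda_1$ whenever $h(v)<\eta$. It follows that $\{h\ge\varepsilon\}$ is invariant for every $\varepsilon\le\eta\lambda_1/\deg F$.

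Next we choose a tight $Y'\to Y$ and a point $p\in Y'$ on a curve $\mu<v_-$. If $v_-$ is infinitely singular, blow up its successive centres. Infinitely often the centre $p$ lies on a single curve $\mu$ at infinity, and these $\mu$ increase to $v_-$. If $v_-$ is divisorial, extract it, and then repeatedly blow up the point $p$ where it meets the adjacent curve $\mu<v_-$. Again $\mu$ increases to $v_-$. In either case stop when $\varepsilon=h(\mu)$ is at most $\eta\lambda_1/\deg F$.

Since $h(v)$ is proportional to $\alpha(v\wedge v_-)$, we have
\[\{h<\varepsilon\}=\{v\in\cV_1:v\wedge v_->\mu\}=(U(p)\cap\cV_1)\cup\{v_-\}.\]
So $\cA=\cA_1\sm U(p)$, which is a tower by (T2), has the required properties.
\end{proof}

\begin{prop}\label{prop:small}
If $\lambda_2<\lambda_1^2$, then $F$ is algebraically stable on a tight model.
\end{prop}

\begin{proof}
Suppose that $v_*$ is not divisorial. By \cite[Theorem 3.1]{FJ11} and its proof, there is a tight $Y$ on which the centre $p$ of $v_*$ is a holomorphic fixed point of $F$, hence safe. If $v_-$ is divisorial and not centred at $p$, extract it, which does not affect $p$. Take $\cA$ from Lemma~\ref{lem:uniform}. As $U(p)$ is an invariant neighbourhood of $v_*$, some iterate of $F$ maps all of $\cA\sm S(Y)$ into it. So Theorem~\ref{thm:main} applies with $\Gamma=\emptyset$.

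Suppose that $v_*$ is divisorial. Let $Y$ be a tight model containing $v_*$ as a curve $\Gamma$, and also containing $v_-$ if that is divisorial. The ramification index along $\Gamma$ is $\lambda_1$, so $\deg(F|_\Gamma)\le\lambda_2/\lambda_1<\lambda_1$. Thus $\Gamma$ is attracting. Take $\cA$ from Lemma~\ref{lem:uniform}. The valuations whose centre on a model $Z$ lies in $\Gamma$ form a neighbourhood of $v_*$, so (b) holds and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Skew Products}
If $\lambda_2=\lambda_1^2$, then by \cite[Theorem C]{FJ11} either $\deg F^n\asymp\lambda_1^n$, or $\deg F^n\asymp n\lambda_1^n$ and in suitable affine coordinates
\[F(x,y)=\Big(P(x),\ \sum_{i\le d}a_i(x)y^i\Big),\qquad\deg P=d=\lambda_1,\quad\deg a_d\ge1.\]

\begin{prop}\label{prop:skew}
In the second case, every tight model $X$ is dominated by a tight model on which $F$ is algebraically stable.
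\end{prop}

\begin{proof}
Write $|\varphi|_v=-v(\varphi)$, and let $v_0=-\deg_y\in\cV_1$, so that $\alpha(v_0)=0$. For an integer $M\ge1$, there is a tight toric model containing $v_0$ and a point $p$ with local coordinates $w=1/x$, $s=x^M/y$. We have $U(p)=\{|y|_v>M|x|_v>0\}$. Take $M$ so large that $M\ge\deg a_i$ for all $i$ and $U(p)$ contains no curve of $X$. Then at $p$
\[F^*w=\text{unit}\cdot w^d,\qquad F^*s=\text{unit}\cdot s^dw^{\deg a_d},\]
so $p$ is a safe fixed point. Extracting the curves of $X$ gives a tight $Y\to X$ without affecting $p$. By Proposition~\ref{prop:empty} with $\cA=\cA_1$, it suffices to show that some iterate maps $\cV_1\sm\{v_0\}$ into $U(p)$.

Let $v\in\cV_1\sm\{v_0\}$ lie outside $U(p)$. By \eqref{eq:green}, $|x|_v=\alpha(v\wedge v_0)>0$. So $|y|_v\le M|x|_v$, and the normalisation gives $|x|_v\ge1/M$. For any $u\in\cV_0$ we have
\[\alpha(v\wedge u)+\alpha(v_0\wedge u)\ge\alpha(v\wedge v_0),\]
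because both terms are non-negative and one of $v\wedge u$, $v_0\wedge u$ lies below $v\wedge v_0$. Write $F^n=(P_n,Q_n)$. Applying \eqref{eq:green} to $Q_n$ gives
\[|Q_n|_v\ge\tfrac1M\deg Q_n-\deg_yQ_n=\tfrac1M\deg Q_n-d^n,\]
whereas $0<|P_n|_v\le d^n$. Since $\deg Q_n/d^n\to\infty$, we get $F^n(v)\in U(p)$ for an $n$ independent of $v$.
\end{proof}

\section{Exchanges}\label{sec:exchange}

\subsection{The Fixed Segment}
Throughout this section $\lambda_2=\lambda_1^2>1$ and $\deg F^n\asymp\lambda_1^n$. Put $G=F^2$ and $d=\lambda_1(G)=\lambda_2(F)$, and let $\cT$ be the set of eigenvaluations of $G$. We use the following facts from \cite[Proposition 5.3]{FJ11}.

The map $F$ is proper, and so acts on $\cV_0$. The eigenvaluations of any map satisfying our assumptions are totally invariant. They form either a single quasimonomial point with $\alpha>0$, or a closed segment with divisorial endpoints. In suitable affine coordinates, which we now fix, all points of $\cT$ are monomial.

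Thus $\cT=\{v_t:a\le t\le b\}$, where $v_t$ is the monomial valuation with $v_t(x)/v_t(y)=t\in[0,\infty]$. The endpoints are divisorial even if $a=b$. Indeed, at an irrational $t\in[a,b]$ the exponents of the leading monomials of $G$ form an integer matrix with eigenvalue $d$ and an eigenvector of irrational slope. This matrix is scalar, so $t$ is interior to $[a,b]$.

For each $l$, the map $F$ acts as a homeomorphism of finite order on the point or segment of eigenvaluations of $G^l$. So $G$ acts trivially on that set, which therefore equals $\cT$. Moreover $F$ either fixes $\cT$ pointwise or reverses it.

\begin{lem}\label{lem:flip}
$F$ is an exchange if and only if $a<b$ and $F$ reverses $\cT$. In that case $F$ has the form of an exchange in the present coordinates, and $F(v_t)=v_{m/(nt)}$.
\end{lem}

\begin{proof}
In the coordinates defining an exchange, the monomial valuations with slopes near $\sqrt{m/n}$ are eigenvaluations of $G$, and $F$ reverses them. Conversely, suppose that $F$ reverses $\cT$ and write $F(v_t)=v_{t'}$. For all but finitely many $t\in(a,b)$, the leading forms of $F$ at $t$ and at $t'$ are monomials. Their exponent matrices are non-negative and locally constant, and have product $d\cdot\mathrm{Id}$. Each is therefore diagonal or antidiagonal, and since the orientation is reversed it is antidiagonal. So the leading forms are $cy^m$ and $c'x^n$, where $m$ and $n$ cannot depend on $t$. By convexity this holds for all $t\in(a,b)$. Hence $t'=m/(nt)$, and the fixed slope $\sqrt{m/n}$ lies in $(a,b)$.
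\end{proof}

Let $t=p/q\in[a,b]$ be in lowest terms, with $0<t<\infty$. Let $\Pi_t=\PP(1,p,q)$ be the compactification whose only curve at infinity, $E_t$, is $v_t$. For $z\in E_t$ let $\Omega_z$ be the set of valuations centred at $z\in\Pi_t$. These sets are the components of $\cV_0\sm\{v_t\}$. Call $z$ \emph{lateral} if $\Omega_z\cap\cT=\emptyset$.

By properness, total invariance and Lemma~\ref{lem:defined}, $F$ induces a finite morphism $\Pi_t\to\Pi_{t'}$, where $v_{t'}=F(v_t)$. As for any finite morphism of normal surfaces, it maps the prime divisors centred at $z$ \emph{onto} those centred at $F(z)$. Hence $z$ is lateral if and only if $F(z)$ is, and the non-lateral points are totally invariant under $g=G|_{E_t}$. The ramification index of $G$ along $E_t$ is $d$, so $\deg g=d^2/d=d$.

\begin{lem}\label{lem:lateral}
Let $z\in E_t$ be lateral.
\begin{enumerate}
\item If $z$ is periodic then its cycle is attracting. In any case $z$ has infinite backward orbit under each iterate of $g$.
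\item For every divisorial $v\in\Omega_z$ we have $G^n(v)\to v_t$. The convergence is uniform over those $v$ which lie in $\cV_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $g^l(z)=z$. Let $\delta=d^l$, and let $\mu\le\delta$ be the local degree of $g^l$ at $z$. After possibly interchanging $x$ and $y$, an orbifold chart $(\C^2,0)\to(\Pi_t,z)$ is given by $x=s^{-p}$, $y=(w_0+w)s^{-q}$. In it $G^l$ lifts to a holomorphic germ
\[H(s,w)=(\text{unit}\cdot s^\delta,\ \text{unit}\cdot w^\mu+s\psi(s,w)).\]
If $\mu=\delta$, then the monomial valuations with $v(s)=1$ and $0<v(w)<1/\delta$ satisfy $H_*v=\delta v$. For small $v(w)$ they define points of $\Omega_z\cap\cV_1$, because $\alpha(v_t)>0>A(v_t)$. These are eigenvaluations of $G^l$ outside $\cT$, which is impossible. So $\mu<\delta$. A point with finite backward orbit under a rational function of degree at least $2$ lies on a totally ramified cycle, so this proves (i).

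For a divisorial valuation $v$ centred at the origin of the chart, let $B(v)$ be its log discrepancy with respect to the pair $(\C^2,\{s=0\})$. Then $B(v)\ge v(w)$. The Jacobian of $H$ is $s^{\delta-1}J$, where $J(0,w)$ vanishes to order $\mu-1$. Inversion of adjunction \cite[Theorem 5.50]{KM} gives $v(J)\le(\mu-1)B(v)$. By the change of variables formula,
\[B(H_*v)=B(v)+v(J)\le\mu B(v),\qquad(H_*v)(s)=\delta v(s).\]
Consequently
\[\frac{(H^n_*v)(w)}{(H^n_*v)(s)}\le\Big(\frac\mu\delta\Big)^n\frac{B(v)}{v(s)}.\]
If $\varphi=s^i\varphi_1$, where $\varphi_1(0,w)$ vanishes to finite order $k$, then $v(\varphi)=iv(s)+kv(w)$ whenever $kv(w)<v(s)$. So the estimate gives $G^{ln}(v)\to v_t$, uniformly where $B(v)/v(s)$ is bounded. As $dx\wedge dy=-ps^{-p-q-1}ds\wedge dw$, we have $B(v)=A(v)+(p+q)v(s)$. Hence $B(v)/v(s)\le p+q$ on $\cV_1$.

Applying this at each point of a cycle proves (ii) for preperiodic $z$. If $z$ has infinite forward orbit, then (ii) holds because each neighbourhood of $v_t$ contains all but finitely many of the sets $\Omega_{z'}$.
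\end{proof}

\subsection{Stabilisation}

\begin{prop}\label{prop:segment}
Let $Y$ be a tight model such that $S(Y)\cap\cT$ contains $v_a$ and $v_b$ and is $F$-invariant. Then $F$ is algebraically stable on a tight model dominating $Y$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the union of the curves in $S(Y)\cap\cT$. The segment $\cT$ is a subcomplex of the dual graph of $Y\sm\C^2$. Also $v_0$ and $v_\infty$ are ends of $\cV_1$, and $\cT$ is not reduced to one of them. So every other curve of $Y$ at infinity lies in $\Omega_z$ for a lateral point $z$ of some component $E_t$ of $\Gamma$ with $0<t<\infty$. Let $\Delta\subset\Gamma$ be the union of the forward orbits of these finitely many points $z$, and put
\[\cA=S(Y)\cup\bigcup_{z\in\Delta}(\cA_1\cap\Omega_z).\]
This is a tower by (T2), and it is $F$-invariant.

By Lemmas~\ref{lem:lateral}(i) and~\ref{lem:cycle}, we can make the finitely many cycles in $\Delta$ safe on a model $Y'\to Y$. Each blowup takes place at a crossing of two curves at infinity, or on a curve with $\alpha>0>A$. So $Y'$ is tight \cite[Lemma 1.4]{FJ11}, and therefore lies in $\cA$.

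Along an infinite orbit in $\Delta$, all but finitely many points $z$ are safe on $Y'$ and lie on only one curve at infinity. For such $z$ we have $\Omega_z=U(z)$. The remaining points of $\Delta$ are preperiodic and finite in number. For each of them, Lemma~\ref{lem:lateral}(ii) shows that a single iterate sends all of $\cA_1\cap\Omega_z$ to divisors centred on $\Gamma\subset Y'$, necessarily at a point of a safe cycle. Since $\Delta$ is a finite union of forward orbits, $F^N(\cA\sm S(Y'))\subseteq R(Y')$ for some $N$. Apply Proposition~\ref{prop:empty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Birkett's theorem we need only a stable model dominating $\PP^2$. If $\lambda_2=1$ then $F$ is birational and \cite{DF} provides one. Propositions~\ref{prop:small} and~\ref{prop:skew} leave only the maps of the present section. If such a map is not an exchange, it fixes $\cT$ pointwise by Lemma~\ref{lem:flip}. Given any tight model, extract $v_a$ and $v_b$ and apply Proposition~\ref{prop:segment}.

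Finally, $F^2$ is never an exchange. If it were, $F$ would satisfy the assumptions of this section. But then $F^2$ fixes every eigenvaluation of $F^4$, contrary to Lemma~\ref{lem:flip} for $F^2$.
\end{proof}

\subsection{The Obstruction}
Let $r:\cV_0\to\cT$ be the retraction, and write $\sigma(t)=m/(nt)$. If $v$ is divisorial then so is $r(v)$, since it is $v$ itself, an endpoint of $\cT$, or a branch point of $\cV_0$.

\begin{prop}\label{prop:obstruction}
Let $F$ be an exchange with $0<a<b<\infty$. Let $X$ be a smooth projective surface birational to $\PP^2$ such that $S(X)$ contains every curve of $\C^2$. If $F^k$ is algebraically stable on $X$ for some odd $k$, then there is a $\sigma$-invariant Farey chain from $a$ to $b$.
\end{prop}

\begin{proof}
Safety and $R(X)$ will refer to $F^k$. Let $I=\{t\in[a,b]:v_t\in S(X)\}$, a finite set. If $t\in I$ and $\sigma(t)\notin I$, then $v_{\sigma(t)}=F^k(v_t)\in R(X)$ by \eqref{eq:AS}. This gives $v_t=F^{2k}(v_t)\in R(X)$, which is absurd. So $I$ is $\sigma$-invariant.

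We claim that \emph{if $w\in S(X)\cap\cV_0$ and $r(w)=v_t$, then $t\in I$.} Suppose not. Then $c_X(v_t)$ is a closed point $\xi$, and $w\in\Omega_z$ for a lateral $z\in E_t$. By Lemma~\ref{lem:lateral}(ii), $G^{kj}(w)$ is centred at $\xi$ for large $j$, so $\xi$ is safe by \eqref{eq:AS}. The birational map $\Pi_t\dashto X$ is defined, with value $\xi$, at all but finitely many points of $E_t$. By Lemma~\ref{lem:lateral}(i), one such point $z'$ satisfies $g^{kj}(z')=z$ for some $j$. Choose a prime divisor $w'\in\Omega_{z'}$ with $G^{kj}(w')=w$. Then $w'\in R(X)$, so $w\in R(X)$, a contradiction.

The function $x$ has a pole on $X$, so the claim shows that $I\neq\emptyset$. Let $T$ be the normal toric compactification of $\C^2$ whose curves at infinity are the $v_t$ with $t\in I$. In the coordinates $(-v(x),-v(y))$, its fan has rays through $(-1,0)$, $(0,-1)$, and $(t,1)$ for $t\in I$. As $S(T)\subseteq S(X)$, Lemma~\ref{lem:defined} shows that $X\to T$ is a morphism.

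Let $o\in T$ be a torus-fixed point at infinity. The valuations centred at $o$ form a component $U$ of $\cV_0\sm\{v_t:t\in I\}$. Suppose that $U$ meets $\cT$. Then $r(U)\subseteq U$, so by the claim $U$ contains no curve of $X$. By Lemma~\ref{lem:defined}, $T\dashto X$ is defined at $o$. It is thus a local isomorphism, and $T$ is smooth at $o$.

Applied to the cones between consecutive members of $I$, this shows that $I$ is a Farey chain. If $b\in I$ then $a=\sigma(b)\in I$ and we are done. Otherwise neither endpoint is in $I$, and the two outer cones are smooth as well. This says that $\min I$ and $1/\max I$ are positive integers. So $I=\{1\}$ and $\sigma(t)=1/t$. In that case any Farey chain from $a$ to $1$, followed by its reciprocal, will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:farey}]
If $a=0$ then $b=\infty$, and $F$ interchanges $-\deg_x$ and $-\deg_y$. So $F=(P(y),Q(x))$ is an endomorphism of $\PP^1\times\PP^1$, while $\{0,\infty\}$ is an invariant chain. Assume then that $0<a<b<\infty$. Necessity is Proposition~\ref{prop:obstruction}. Conversely, extend an invariant chain from $a$ to $b$ to a Farey chain from $0$ to $\infty$. The longer chain contains $1$, so it defines a smooth toric compactification dominating $\PP^2$. This is tight because every $v_t$ lies in $\cV_1$, and Proposition~\ref{prop:segment} applies to it.
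\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A Counterexample to Guedj's Conjecture}
Let $F=(x+y^4+1,\,x)$. For the weights $(2,1)$ its leading forms are $(y^4,x)$. So it is an exchange with $(m,n)=(4,1)$, and it extends to an endomorphism of the quadric cone $\PP(1,2,1)$. Its square
\[G=(x^4+y^4+x+2,\ y^4+x+1)\]
is an endomorphism of $\PP^2$.

For $1\le t\le4$ the leading forms of $F$ for the weights $(t,1)$ are algebraically independent and have degrees $(4,t)$. Hence $F(v_t)=v_{4/t}$ and $v_t\in\cT$. On the line at infinity $E_1$, with coordinate $u=y/x$, the map $G$ acts by $u\mapsto u^4/(1+u^4)$. Its critical points are $0$ and $\infty$, and $\infty\mapsto1$, so $0$ is the only totally invariant point. Thus all other points of $E_1$ are lateral, and $v_1$ is an endpoint of $\cT$. The other endpoint is $F(v_1)=v_4$. So Section~\ref{sec:exchange} applies in the given coordinates, with $[a,b]=[1,4]$.

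To treat arbitrary birational models, we show that contracting affine curves cannot help.

\begin{lem}\label{lem:affine}
Suppose that $\Phi=G^k$, $k\ge1$, is algebraically stable on a smooth projective surface $X$ birational to $\PP^2$. Then $S(X)$ contains every curve of $\C^2$.
\end{lem}

\begin{proof}
Put $\delta=4^k$, so that $\lambda_1(\Phi)=\delta$ and $\lambda_2(\Phi)=\delta^2$. By stability and the Perron--Frobenius theorem, there is a nonzero nef class $\theta$ on $X$ with $\Phi^*\theta=\delta\theta$. Write $\Phi=\pi_2\circ\pi_1^{-1}$, where $\pi_1,\pi_2$ are morphisms from a smooth surface and $\pi_1$ is birational. Then $\pi_2^*\theta=\delta\pi_1^*\theta+D$ with $D$ exceptional for $\pi_1$. Taking self-intersections gives $\delta^2\theta^2=\delta^2\theta^2+D^2$, so $D=0$. Thus the relation $\Phi^*\theta=\delta\theta$ persists for total pullbacks on all higher models.

Let $W$ be a smooth surface dominating $X$ and $\PP^2$. On $W$ the class $\theta$ is represented by a real divisor $\Theta=cL+\Xi$, where $L$ is the total transform of the line at infinity and $\Xi$ is exceptional over $\PP^2$. We have $\Phi^*L=\delta L$. So on a high enough model $\Phi^*\Xi-\delta\Xi$ is numerically trivial. It is also exceptional over $\PP^2$, because $\Phi$ is finite there, and so it vanishes. For all divisorial $v$, therefore,
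\begin{equation}\label{eq:eigen}
(\Phi_*v)(\Xi)=\delta\,v(\Xi),\qquad(\Phi_*v)(\Theta)=\delta\,v(\Theta).
\end{equation}

The first equation shows that the image of the support of $\Xi$ in $\PP^2$ is a finite set which is backward invariant under $\Phi$. If it met $\C^2$, there would be a nonempty finite subset of $\C^2$ backward invariant under $F$. As $F$ is surjective, it would permute this set and be totally ramified at each point. So there would be a cycle inside the critical line $\{y=0\}$. But $F(x,0)=(x+1,x)$ and $F^2(0,0)=(2,1)$, so there is no such cycle. Hence $\Theta$ is supported at infinity.

The function $v\mapsto v(\Theta)$ is now continuous on $\cV_0$. It is $\Phi$-invariant by \eqref{eq:eigen}, since $\Phi_*v=\delta\,\Phi(v)$. By Lemma~\ref{lem:lateral}(ii), every divisorial $v\in\cV_0$ satisfies
\[v(\Theta)=r(v)(\Theta)=\zeta_{r(v)}\cdot\Theta.\]
This is positive by the Hodge index theorem, as $\Theta$ is nef and nonzero while $\zeta_{v_t}$ is nef with square $\alpha(v_t)=1/t>0$. So $\Theta$ has positive coefficient along every curve of $W$ at infinity. The proper transform $C$ of an affine curve meets one of these, so $\Theta\cdot C>0$. Since the class of $\Theta$ comes from $X$, the morphism $W\to X$ does not contract $C$.
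\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $F^k$ is stable on $X$ with $k$ odd. Then so is $G^k$. By Lemma~\ref{lem:affine} and Proposition~\ref{prop:obstruction}, some Farey chain from $1$ to $4$ is invariant under $t\mapsto4/t$. No integer lies strictly between two finite Farey neighbours, so the chain contains $2$. The terms on either side of $2$ are $2-1/i$ and $2+1/j$ for positive integers $i$ and $j$, and the involution must interchange them. But
\[\frac{4}{2+1/j}=2-\frac1{j+\frac12},\]
so $i=j+\frac12$, a contradiction.
\end{proof}

\subsection{Eventual Stability}
Following \cite{Bir1}, say that $f$ is \emph{$N$-eventually stable} if $(f^{n+j})^*=(f^n)^*(f^j)^*=(f^n)^*(f^*)^j$ for all $n\ge N$ and $j\ge0$. Birkett asks in \cite[\S3]{Bir1} whether the minimal $N$-eventually stable model is also the minimal model on which $f^n$ is stable for all $n\ge N$. The answer is no.

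Let $h$ be an automorphism of $\PP^2$ with an infinite orbit $(p_i)_{i\in\mathbb Z}$. Let $X$ be the blowup of $p_0$ and $p_3$, with exceptional curves $E_0$ and $E_3$, and let $f$ be the lift of $h$. For $n\ge2$, no arithmetic progression of step $n$ leaves $\{0,3\}$ and later returns to it, so $f^n$ is stable on $X$. However $(f^3)^*E_3=E_0$ and $f^*E_3=0$, so $f$ is not $2$-eventually stable on $X$. Blowing up $p_1$ and $p_2$ stabilises $f$, so a minimal $2$-eventually stable model exists by \cite{Bir1}, and it is not $X$.

\end{document}
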